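\documentclass[a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Dfn}[1]{\emph{\bfseries #1}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Var}[1]{\mathbb{V}[#1]}
\newcommand{\Exp}[1]{\mathbb{E}[#1]}
\newcommand{\Pro}[1]{\mathbb{P}[#1]}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\Kol}{\operatorname{K}}
\newcommand{\Pdes}[1]{\Phi_{\operatorname{des}}^{(#1)}}
\newcommand{\Pinv}[1]{\Phi_{\operatorname{inv}}^{(#1)}}

\title[A short proof of CLTs for generalized descents and inversions]{A short proof of the central limit theorems for generalized descents and inversions in finite root systems}
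\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the central limit theorems of Meier and Stump for generalized descents and inversions in finite Weyl groups.
  We sample the group element by a Gaussian vector and deduce a variance inequality that holds for every set of positive roots.
  This inequality replaces all explicit variance computations.
  We finally extend the argument to arbitrary order ideals in root posets, which answers a question of Meier and Stump.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\pi$ be a permutation of $\{1,\dots,n\}$.
A pair $i<j$ with $\pi(i)>\pi(j)$ is a \Dfn{$d$-inversion} if $j-i\leq d$, and it is a \Dfn{$d$-descent} if $j-i=d$.
Ordinary inversions and descents are the cases $d=n-1$ and $d=1$, and their numbers have long been known to be asymptotically normal when $\pi$ is uniformly random.

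\medskip

This classical fact has been extended in two directions.
B\'ona~\cite{Bona} treated $d$-inversions for fixed~$d$, and Pike~\cite{Pike} allowed $d$ to vary with~$n$.
Kahle and Stump~\cite{KS} treated ordinary inversions and descents in finite Coxeter groups.
Meier and Stump~\cite{MS} then replaced the distance $j-i$ by the height of a root, and proved central limit theorems for $d$-descents and $d$-inversions in all finite Weyl groups.

Their proof ends with the dependency graph method, and most of the work lies in checking its hypotheses.
They obtain covariances and independence from parabolic decompositions, and they handle antichains by a theorem of Sommers~\cite{Sommers}.
For $d$-inversions, they compute the variance as a piecewise polynomial in each classical type and then distinguish three regimes for the ranks of the irreducible components.
D\"orr~\cite{Doerr} has since studied joint limits in the classical types by H\'ajek projections, for certain ranges of~$d$ and relying on these variance formulas.

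\medskip

We keep the final step of~\cite{MS} and replace what precedes it by two facts, each with a type-free proof of a few lines:
\begin{itemize}
  \item for any set $\Psi$ of positive roots, the variance of the number of inversions in $\Psi$ is at least a constant times $|\Psi|+\big\|\sum_{\beta\in\Psi}\beta/\|\beta\|\big\|^2$, and
  \item a root is orthogonal to all but at most eight members of any antichain.
\end{itemize}
For $d$-inversions, it then only remains to pair the above sum of roots with one test vector.
No variance is computed, and neither the four classical types nor the regimes are treated separately.
We also recover the rates of convergence in~\cite{MS}, except that one of them needs an additional hypothesis, without which we show it to be false.

\medskip

Several ingredients are borrowed.
Sampling permutations by independent variables is standard and is used for these statistics in~\cite{Doerr}; for Gaussian vectors and reflection chambers see, for example,~\cite{DK}.
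The covariance formula and the independence of orthogonal sets of roots are \cite[Theorems~3.1 \&~3.4]{MS}, and we reprove both.
In Gaussian form, the former is Sheppard's classical arcsine formula.
The positivity argument for power series goes back to Schur and Schoenberg~\cite{Schoenberg}, and it was applied to the arcsine by Nesterov~\cite{Nesterov}.
The use of a polynomial that vanishes at all permitted angles comes from the theory of spherical codes~\cite{DGS}.

\medskip

Section~\ref{sec:main} fixes the notation and states the results.
Section~\ref{sec:random} establishes the two facts above.
Section~\ref{sec:CLT} deduces the theorems of Meier and Stump and, in its last subsection, the extension to order ideals.
Appendix~\ref{sec:lower} contains the counterexample concerning the rates and is not needed elsewhere.

\section{Main results}
\label{sec:main}

\subsection{Root systems and root posets}

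We only use textbook facts about root systems, see~\cite[Chapter~III]{Humphreys} or~\cite[Chapter~VI]{Bourbaki}.
Let $\Phi$ be a finite (reduced) crystallographic root system in a Euclidean space~$V$, with simple roots~$\Delta$, positive roots~$\Phi^+$, negative roots~$\Phi^-$ and Weyl group~$W$.
We write $\hat\beta=\beta/\|\beta\|$.
Distinct roots $\beta,\gamma\in\Phi^+$ satisfy
\begin{equation}
  \label{eq:angles}
  4\langle\hat\beta,\hat\gamma\rangle^2\in\{0,1,2,3\}\,,
\end{equation}
and $\gamma-\beta$ is a root whenever $\langle\beta,\gamma\rangle>0$.

The \Dfn{height} $\height(\beta)$ is the sum of the coefficients of $\beta$ in the basis~$\Delta$.
In the \Dfn{root poset} on~$\Phi^+$, we have $\beta\leq\gamma$ if $\gamma-\beta$ is a non-negative combination of simple roots\footnote{This is the order generated by the covers $\gamma-\beta\in\Delta$ used in~\cite{MS}. Indeed, if $\beta<\gamma$, some simple root $\alpha$ occurring in $\gamma-\beta$ has $\langle\gamma-\beta,\alpha\rangle>0$. Then $\gamma-\alpha$ or $\beta+\alpha$ is a positive root, and one continues by induction.}.
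An \Dfn{antichain} is a set of pairwise incomparable roots, and an \Dfn{order ideal} is a downward closed set.
Every root is positive or negative, so two roots whose difference is a root are comparable.
Hence
\begin{equation}
  \label{eq:obtuse}
  \langle\beta,\gamma\rangle\leq 0\quad\text{for distinct members $\beta,\gamma$ of an antichain.}
\end{equation}

\begin{example}
  \label{ex:classical}
  The root systems of types $A_{\ell-1}$, $B_\ell$, $C_\ell$ and $D_\ell$ have a common description in~$\RR^\ell$.
  The simple roots are the $e_{i+1}-e_i$ for $1\leq i<\ell$, together with one extra root $e_1$, $2e_1$ or $e_2+e_1$ in types $B$, $C$ and $D$, respectively.
  The positive roots are all $e_j-e_i$ with $i<j$, which have height $j-i$, and possibly some vectors of the form $e_j+e_i$, $e_j$ or~$2e_j$.
  Their coefficients in the basis $\Delta$ are at most~$2$, so their heights are at most~$2\ell$.
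  In the exceptional types, all heights are at most~$29$.
\end{example}

\subsection{Statement of the results}

Choose $w\in W$ uniformly at random.
For $\beta\in\Phi^+$, let $\X_\beta$ be the indicator of the event $w(\beta)\in\Phi^-$, and for $\Psi\subseteq\Phi^+$ let $\X_\Psi=\sum_{\beta\in\Psi}\X_\beta$.
The numbers of \Dfn{$d$-descents} and \Dfn{$d$-inversions} of $w$ are obtained from the sets
\[
  \Pdes{d}=\{\beta\in\Phi^+\mid\height(\beta)=d\}\,,\qquad
  \Pinv{d}=\{\beta\in\Phi^+\mid\height(\beta)\leq d\}\,.
\]
For a random variable $\X$ of positive variance and a standard Gaussian variable~$Z$, put
\[
  \Kol(\X)=\sup_{x\in\RR}\Big|\,\mathbb{P}\Big[\frac{\X-\Exp{\X}}{\Var{\X}^{1/2}}\leq x\Big]-\Pro{Z\leq x}\Big|\,.
\]
A sequence $\X^{(n)}$ is \Dfn{asymptotically normal} if $\Kol(\X^{(n)})\to0$.
We write $a\lesssim b$ or $b\gtrsim a$ if $a\leq Cb$ for an absolute constant~$C$.
Below, $\{\Phi^{(n)}\}_{n\geq1}$ is any sequence of finite crystallographic root systems, reducible or not.

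\begin{theorem}[{\cite[Theorem~2.6]{MS}}]
  \label{thm:antichain}
  If $\Psi^{(n)}$ is an antichain in the root poset of $\Phi^{(n)}$ and $|\Psi^{(n)}|\to\infty$, then $\X_{\Psi^{(n)}}$ is asymptotically normal, and $\Kol(\X_{\Psi^{(n)}})\lesssim|\Psi^{(n)}|^{-1/2}$.
\end{theorem}

Roots of equal height are incomparable, so this includes the case of $d$-descents, \cite[Corollary~2.7]{MS}.

\begin{theorem}[{\cite[Theorem~2.9]{MS}}]
  \label{thm:geninv}
  If the integers $d_n$ are such that the subsets $\Pinv{d_n}$ of $\Phi^{(n)}$ satisfy $|\Pinv{d_n}|\to\infty$, then $\X_{\Pinv{d_n}}$ is asymptotically normal.
\end{theorem}

The proof also gives rates of convergence.
Lowering $d$ to the largest height that occurs does not change $\Pinv{d}$, so the assumption on $d$ in the next statement is harmless.

\begin{corollary}
  \label{cor:rates}
  Let $\Phi$ have rank $r$ and contain a root of height~$d\geq1$.
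  Let $r'$ be the total rank of its irreducible components of rank at least~$d$.
  Then
  \[
    \Kol\big(\X_{\Pinv{d}}\big)\lesssim r\,d^{-3/2}
    \qquad\text{and, if $r'>0$,}\qquad
    \Kol\big(\X_{\Pinv{d}}\big)\lesssim (r')^{-1/2}\,d^{3/2}\,.
  \]
\end{corollary}

These estimates contain the second and third bounds of \cite[Corollary~2.10]{MS}.
The first bound there is~$r^{-1/2}$, and it is asserted whenever the components of rank less than $d$ have total rank of order~$r$.
Its proof uses that their ranks $r_i$ satisfy $\sum r_i^3\gtrsim(\sum r_i)^3$.
This holds exactly when one of the $r_i$ is itself of order~$r$, for instance when the number of components is bounded.
In that case $d$ is at least of order~$r$, and our first estimate gives~$r^{-1/2}$.
Without this hypothesis the bound can fail, see Proposition~\ref{prop:lower}.

\medskip

Our last theorem answers the question at the end of \cite[Section~2]{MS}.
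We are not aware of an earlier answer.

\begin{theorem}
  \label{thm:ideal}
  If $\Psi^{(n)}$ is an order ideal in the root poset of $\Phi^{(n)}$ and $|\Psi^{(n)}|\to\infty$, then $\X_{\Psi^{(n)}}$ is asymptotically normal.
\end{theorem}

Apart from textbook material, the proofs rely only on the two general theorems on dependency graphs that are also used in~\cite{MS}.
The classification of root systems enters only through Example~\ref{ex:classical}, in Lemmas~\ref{lem:cubic} and~\ref{lem:ideal}.

\section{Random inversions and Gaussian vectors}
\label{sec:random}

This section proves the following two theorems.
For $\Psi\subseteq\Phi^+$, we set
\[
  v_\Psi=\sum_{\beta\in\Psi}\hat\beta\,.
\]

\begin{theorem}
  \label{thm:variance}
  Every $\Psi\subseteq\Phi^+$ satisfies $\Var{\X_\Psi}\gtrsim|\Psi|+\|v_\Psi\|^2$.
\end{theorem}

A \Dfn{dependency graph} for a family of random variables is a graph on its index set such that any two disjoint sets of vertices that are not joined by an edge index independent subfamilies.

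\begin{theorem}
  \label{thm:degree}
  If $\Psi\subseteq\Phi^+$ is a union of $d$ antichains, then $\{\X_\beta\}_{\beta\in\Psi}$ has a dependency graph in which all degrees are less than~$8d$.
\end{theorem}

Both rest on the following way to sample~$w$.

\begin{lemma}
  \label{lem:gauss}
  Let $g$ be a standard Gaussian vector in~$V$.
  Then the indicators of the events $\langle\beta,g\rangle<0$, for $\beta\in\Phi^+$, have the same joint distribution as the variables~$\X_\beta$.
  In particular,
  \begin{equation}
    \label{eq:cov}
    \Cov(\X_\beta,\X_\gamma)=\tfrac1{2\pi}\arcsin\langle\hat\beta,\hat\gamma\rangle\,.
  \end{equation}
\end{lemma}

\begin{proof}
  Almost surely, there is exactly one $w\in W$ for which $w(g)$ lies in the open fundamental chamber.
  This $w$ is uniformly distributed because the law of $g$ is $W$-invariant.
  The root $w(\beta)$ is negative if and only if $\langle w(\beta),w(g)\rangle=\langle\beta,g\rangle$ is negative, which proves the first claim.

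  For $\beta=\gamma$, both sides of~\eqref{eq:cov} equal~$\frac14$.
  Otherwise, let $\varphi$ be the angle between $\beta$ and~$\gamma$.
  The event $\X_\beta=\X_\gamma=1$ says that the projection of $g$ to the plane they span falls into a sector of angle $\pi-\varphi$.
  The covariance is thus $\frac{\pi-\varphi}{2\pi}-\frac14=\frac1{2\pi}(\frac\pi2-\varphi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variance}]
  For a function $f$ on $[-1,1]$, write $S(f)=\sum_{\beta,\gamma\in\Psi}f(\langle\hat\beta,\hat\gamma\rangle)$.
  Then
  \[
    S(t^k)=\Big\|\sum_{\beta\in\Psi}\hat\beta^{\otimes k}\Big\|^2\geq0\quad\text{for all }k\geq1\,,
  \]
  and in particular $S(t)=\|v_\Psi\|^2$.
  The odd polynomial
  \[
    P(t)=\tfrac16\,t\,(4t^2-1)(4t^2-2)(4t^2-3)
  \]
  has $P(1)=1$, and by~\eqref{eq:angles} it vanishes at $\langle\hat\beta,\hat\gamma\rangle$ for $\beta\neq\gamma$.
  Hence $S(P)=|\Psi|$.

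  The Taylor series of $\arcsin t$ converges on $[-1,1]$.
  Its even coefficients vanish and its odd coefficients are all strictly positive.
  So there is an absolute constant $\varepsilon>0$ for which $\arcsin t-\varepsilon\,(P(t)+t)$ still has non-negative coefficients.
  Applying $S$ and using~\eqref{eq:cov} gives
  \[
    2\pi\,\Var{\X_\Psi}=S(\arcsin)\geq\varepsilon\,\big(|\Psi|+\|v_\Psi\|^2\big)\,.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
  Join two roots of $\Psi$ if they are not orthogonal.
  This is a dependency graph by Lemma~\ref{lem:gauss}, since the projections of $g$ to orthogonal subspaces are independent.

  Fix $\beta\in\Psi$, and suppose that $m$ members $\gamma_1,\dots,\gamma_m$ of one antichain have positive inner product with~$\beta$.
  By~\eqref{eq:angles} and~\eqref{eq:obtuse},
  \[
    \tfrac m2\leq\langle\hat\beta,\hat\gamma_1+\dots+\hat\gamma_m\rangle\leq\|\hat\gamma_1+\dots+\hat\gamma_m\|\leq\sqrt m\,,
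  \]
  so $m\leq4$.
  The same holds for $-\beta$.
  Thus at most $8d$ roots of $\Psi$, including $\beta$ itself, are not orthogonal to~$\beta$.
\end{proof}

\section{Central limit theorems}
\label{sec:CLT}

\subsection{The dependency graph method}

We quote two general results.
In both, $\X$ is a sum of $N$ Bernoulli variables that have a dependency graph with all degrees less than an integer~$D$, and $\sigma^2=\Var{\X}>0$.

\begin{theorem}[{\cite[Theorem~2]{Janson}}]
  \label{thm:janson}
  A sequence of such sums is asymptotically normal if $ND^{m-1}/\sigma^m\to0$ for some fixed positive integer~$m$.
\end{theorem}

\begin{theorem}[{\cite[Corollary~30]{FMN}, see also \cite[Theorem~2.2]{Rinott}}]
  \label{thm:BE}
  Every such sum satisfies $\Kol(\X)\lesssim ND^2/\sigma^3$.
\end{theorem}

From now on we drop the index $n$ and apply these results to $\X_\Psi$, so that $N=|\Psi|$ and $\sigma^2=\Var{\X_\Psi}$.
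Theorem~\ref{thm:variance} then reads
\begin{equation}
  \label{eq:two}
  N\lesssim\sigma^2\qquad\text{and}\qquad\|v_\Psi\|^2\lesssim\sigma^2\,.
\end{equation}
In particular, $N\to\infty$ implies $\sigma\to\infty$.
If all roots of $\Psi$ have height at most~$d$, then $\Psi$ is a union of $d$ antichains, and Theorem~\ref{thm:degree} allows us to take $D=8d$.

\subsection{Antichains and $d$-descents}

\begin{proof}[Proof of Theorem~\ref{thm:antichain}]
  Theorem~\ref{thm:degree} allows $D=8$.
  By Theorem~\ref{thm:BE} and~\eqref{eq:two}, we get $\Kol(\X_\Psi)\lesssim N/\sigma^3\lesssim N^{-1/2}$.
\end{proof}

\subsection{The case of $d$-inversions}

Here $D$ may be unbounded, and we need the second inequality in~\eqref{eq:two}.

\begin{lemma}
  \label{lem:cubic}
  If $\Psi=\Pinv{d}$ contains a root of height~$d$, then $\sigma^2\gtrsim d^3$.
\end{lemma}

\begin{proof}
  Since $\sigma^2\gtrsim N\geq1$, we may assume $d\geq30$.
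  A root of height $d$ then lies in a classical component.
  We place this component in $\RR^\ell$ as in Example~\ref{ex:classical}, orthogonally to all other components.
  For $0\leq p\leq\ell$, the vector
  \[
    x_p=e_{p+1}+\dots+e_\ell
  \]
  has non-negative inner product with every positive root.
  Put $k=\lfloor d/4\rfloor$ and $p=\ell-k$, and note that $2k\leq d/2\leq\ell$.
  The $k^2$ roots
  \begin{equation}
    \label{eq:square}
    e_j-e_i\qquad\text{with}\quad p-k<i\leq p<j\leq p+k
  \end{equation}
  have height less than~$2k$, so they belong to~$\Psi$.
  Each contributes $1/\sqrt2$ to $\langle v_\Psi,x_p\rangle$, and therefore
  \[
    k^2/\sqrt2\leq\langle v_\Psi,x_p\rangle\leq\sqrt k\,\|v_\Psi\|\,.
  \]
  We conclude that $\sigma^2\gtrsim\|v_\Psi\|^2\geq k^3/2\gtrsim d^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geninv}]
  We may assume that $\Psi=\Pinv{d}$ contains a root of height~$d$.
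  Then $N\lesssim\sigma^2$ by~\eqref{eq:two} and $D=8d\lesssim\sigma^{2/3}$ by Lemma~\ref{lem:cubic}.
  Hence
  \[
    ND^4/\sigma^5\lesssim\sigma^{2+8/3-5}=\sigma^{-1/3}\longrightarrow0\,,
  \]
  and Theorem~\ref{thm:janson} applies with $m=5$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
  Theorem~\ref{thm:BE} gives $\Kol(\X_\Psi)\lesssim Nd^2/\sigma^3$ for $\Psi=\Pinv{d}$.
  By Lemma~\ref{lem:cubic} and~\eqref{eq:two}, this is $\lesssim Nd^{-5/2}$ and also $\lesssim N^{-1/2}d^2$.
  It thus suffices to show that $r'd/2\leq N\leq rd$.

  Positive roots with pairwise non-positive inner products are linearly independent \cite[Section~10.1]{Humphreys}.
  By~\eqref{eq:obtuse}, there are at most $r$ roots of each height, so $N\leq rd$.

  Now consider a component of rank $s\geq d$.
  Its Dynkin diagram is a tree on $s$ nodes.
  By induction on $s$, removing a leaf, it has at least $s-j+1$ subtrees on $j$ nodes for $1\leq j\leq s$.
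  The simple roots in such a subtree add up to a root of height~$j$.
  So the component contributes at least $\sum_{j=1}^d(s-j+1)\geq sd/2$ to~$N$.
\end{proof}

\subsection{The case of order ideals}

A general order ideal still contains a block of roots of the form~\eqref{eq:square}, but the block may be far from the end of the Dynkin diagram.
We compensate for this by a discrete version of the one-dimensional Nash inequality.

\begin{lemma}
  \label{lem:ideal}
  If $\Psi$ is an order ideal in which the largest height is~$d$, then $\sigma^2\gtrsim d^{5/2}$.
\end{lemma}

\begin{proof}
  We may again assume $d\geq30$.
  Let $\theta\in\Psi$ have height~$d$, and define $k$ and $x_0,\dots,x_\ell$ for its component as in the proof of Lemma~\ref{lem:cubic}.
  The numbers $c_q=\langle v_\Psi,x_q\rangle$ are non-negative, and $c_\ell=0$.

  The simple roots occurring in $\theta$ form a connected subdiagram with at least $d/2\geq2k$ nodes, and the extra simple root of Example~\ref{ex:classical} is a leaf of the Dynkin diagram.
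  So at least $2k-1$ consecutive simple roots $e_{i+1}-e_i$ occur in~$\theta$.
  For a suitable~$p$, all roots~\eqref{eq:square} are therefore below $\theta$ and belong to~$\Psi$.
  This gives $c_p\geq k^2/\sqrt2\gtrsim d^2$.

  On the other hand, the vector $x_0+\dots+x_\ell=\sum_j je_j$ has inner product at most $3$ with each simple root, and the roots in Example~\ref{ex:classical} have length at least~$1$.
  Hence $c_0+\dots+c_\ell\leq3dN$.

  Let $q>p$ be minimal with $c_q\leq c_p/2$.
  Then
  \[
    (q-p)\,\frac{c_p}2\leq c_p+\dots+c_{q-1}\leq3dN
    \qquad\text{and}\qquad
    \frac{c_p}2\leq\langle v_\Psi,x_p-x_q\rangle\leq\sqrt{q-p}\;\|v_\Psi\|\,.
  \]
  Multiplying the first inequality by the square of the second and using~\eqref{eq:two}, we obtain
  \[
    d^6\lesssim(c_p/2)^3\leq3dN\,\|v_\Psi\|^2\lesssim d\,\sigma^4\,.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
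  Let $d$ be the largest height in~$\Psi$.
  Then $N\lesssim\sigma^2$ and $D=8d\lesssim\sigma^{4/5}$, so $ND^6/\sigma^7\lesssim\sigma^{-1/5}\to0$.
  Theorem~\ref{thm:janson} applies with $m=7$.
\end{proof}

\appendix

\section{A lower bound on the rate}
\label{sec:lower}

In the following example, the rank is $r=n^3+n$, there is a root of height $d=n$, and the components of rank less than $d$ have total rank~$n^3$.
The first item of \cite[Corollary~2.10]{MS} would therefore give the rate~$r^{-1/2}$.

\begin{proposition}
  \label{prop:lower}
  For $n\geq2$, let $\Phi$ consist of one component of type $A_n$ and $n^3$ components of type~$A_1$.
  Then $\Kol(\X_{\Pinv{n}})\gtrsim n^{-1}\geq r^{-1/3}$.
\end{proposition}

\begin{proof}
  We have $\Pinv{n}=\Phi^+$.
  By the inversion table of a permutation, $\X_{\Phi^+}$ is a sum of independent variables that are uniform on $\{0,\dots,j-1\}$, one for each $j=2,\dots,n+1$ and $n^3$ more with $j=2$.
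  Thus $n^3/4\leq\sigma^2\lesssim n^3$.
  All Taylor coefficients of $\log(\sin(x)/x)=-x^2/6-x^4/180-\cdots$ are non-positive.
  So for $|js|<2\pi$, the characteristic function of such a summand, after centering, satisfies
  \[
    0<\frac{\sin(js/2)}{j\sin(s/2)}\leq\exp\Big(-\frac{j^2-1}{24}\,s^2-\frac{j^4-1}{2880}\,s^4\Big)\,.
  \]
  Let $Y$ be the standardization of $\X_{\Phi^+}$.
  Taking $s=t/\sigma$ with $|t|\leq1$ and multiplying over all summands gives $\Exp{e^{itY}}\leq\exp(-t^2/2-ct^4/n)$ for an absolute constant $c>0$.
  The function
  \[
    f(x)=\int_{-1}^1(1-|t|)\,e^{itx}\,dt=\frac{2(1-\cos x)}{x^2}
  \]
  has an integrable derivative, and integration by parts yields
  \[
    \Kol(\X_{\Phi^+})\int_\RR|f'(x)|\,dx\;\geq\;\Exp{f(Z)}-\Exp{f(Y)}
    =\int_{-1}^1(1-|t|)\big(e^{-t^2/2}-\Exp{e^{itY}}\big)\,dt\;\gtrsim\;\frac1n\,.\qedhere
  \]
\end{proof}

\begin{thebibliography}{99}

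\bibitem{Bona}
M.~B\'ona, \emph{Generalized descents and normality}, Electron. J. Combin. \textbf{15} (2008), Note~21.

\bibitem{Bourbaki}
N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, 2002.

\bibitem{DGS}
P.~Delsarte, J.-M.~Goethals and J.~J.~Seidel, \emph{Spherical codes and designs}, Geom. Dedicata \textbf{6} (1977), 363--388.

\bibitem{Doerr}
P.~D\"orr, \emph{Joint asymptotic normality and extremes of generalized inversions and descents}, arXiv:2404.06598.

\bibitem{DK}
M.~Drton and C.~J.~Klivans, \emph{A geometric interpretation of the characteristic polynomial of reflection arrangements}, Proc. Amer. Math. Soc. \textbf{138} (2010), 2873--2887.

\bibitem{FMN}
V.~F\'eray, P.-L.~M\'eliot and A.~Nikeghbali, \emph{Mod-$\phi$ convergence, II: Estimates on the speed of convergence}, S\'eminaire de Probabilit\'es~L, Lecture Notes in Math. \textbf{2252}, Springer, 2019, 405--477.

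\bibitem{Humphreys}
J.~E.~Humphreys, \emph{Introduction to Lie algebras and representation theory}, Graduate Texts in Mathematics \textbf{9}, Springer, 1972.

\bibitem{Janson}
S.~Janson, \emph{Normal convergence by higher semiinvariants with applications to sums of dependent random variables and random graphs}, Ann. Probab. \textbf{16} (1988), 305--312.

\bibitem{KS}
T.~Kahle and C.~Stump, \emph{Counting inversions and descents of random elements in finite Coxeter groups}, Math. Comp. \textbf{89} (2020), 437--464.

\bibitem{MS}
K.~Meier and C.~Stump, \emph{Central limit theorems for generalized descents and generalized inversions in finite root systems}, arXiv:2202.05580. Statement numbers refer to the arXiv version.

\bibitem{Nesterov}
Yu.~Nesterov, \emph{Semidefinite relaxation and nonconvex quadratic optimization}, Optim. Methods Softw. \textbf{9} (1998), 141--160.

\bibitem{Pike}
J.~Pike, \emph{Convergence rates for generalized descents}, Electron. J. Combin. \textbf{18} (2011), Paper~236.

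\bibitem{Rinott}
Y.~Rinott, \emph{On normal approximation rates for certain sums of dependent random variables}, J. Comput. Appl. Math. \textbf{55} (1994), 135--143.

\bibitem{Schoenberg}
I.~J.~Schoenberg, \emph{Positive definite functions on spheres}, Duke Math. J. \textbf{9} (1942), 96--108.

\bibitem{Sommers}
E.~N.~Sommers, \emph{$B$-stable ideals in the nilradical of a Borel subalgebra}, Canad. Math. Bull. \textbf{48} (2005), 460--472.

\end{thebibliography}

\end{document}
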